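\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\RKK}{\mathrm{RKK}}
\newcommand*{\K}{\mathrm{K}}
\newcommand*{\Ktop}{\mathrm{K}^{\mathrm{top}}}
\newcommand*{\Ft}{F^{\mathrm{top}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Cl}{Cl}
\newcommand*{\CC}{\mathcal{CC}}
\newcommand*{\CI}{\mathcal{CI}}
\newcommand*{\EG}{\mathcal{E}G}
\newcommand*{\Hils}{\mathcal{H}}
\newcommand*{\sD}{\mathsf{D}}
\newcommand*{\sP}{\mathsf{P}}
\newcommand*{\sN}{\mathsf{N}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Comp}{\mathbb{K}}
\newcommand*{\gen}[1]{\langle#1\rangle}
\newcommand*{\rcross}{\mathbin{\ltimes_{\mathrm{r}}}}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}

\theoremstyle{plain}
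\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The assembly map via a proper Dirac morphism]{The Baum-Connes Assembly
  Map via\\ a Proper Dirac Morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Meyer and Nest that the Baum-Connes
  assembly map is a localisation in the equivariant Kasparov category.  An
  infinite tensor power of one Toeplitz extension yields an explicit Dirac
  morphism for any second countable locally compact group.  Its source is a
  proper algebra, and this allows us to write down the comparison with the
  classical assembly map and its inverse.  No known case or permanence
  property of the Baum-Connes conjecture is used.
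\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Fix a second countable locally compact group~$G$, and write~$\Bbbk$ for the
real or complex numbers.  For a separable $G$-$C^*$-algebra~$A$, the
Baum-Connes assembly map
\[
\mu_A\colon \Ktop_*(G,A)\to\K_*(G\rcross A)
\]
compares the $\K$-theory of the reduced crossed product with a group built from
the equivariant $\K$-homology of proper $G$-spaces (\cite{BCH}).  Ralf Meyer
and Ryszard Nest showed in~\cite{MN} how to recover this map from the
triangulated category $\KK^G$.  Let $\gen{\CI}$ be the localising subcategory
generated by the algebras induced from compact subgroups, and let $\CC$ consist
of the objects that vanish on restriction to each compact subgroup.  Their main
theorem has two parts.  First, there is a \emph{Dirac morphism}
$\sD\colon\sP\to\Bbbk$, with source in $\gen{\CI}$ and cone in $\CC$, and the
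two subcategories are complementary (\cite[Proposition~4.6 and
Theorem~4.7]{MN}).  Secondly, $\mu_A$ is isomorphic to the map
$\K_*(G\rcross(\sP\otimes A))\to\K_*(G\rcross A)$ induced by~$\sD$
(\cite[Theorem~5.2]{MN}).  Both parts hold for transformation groupoids
$G\ltimes X$.  We reprove them in this generality as Theorems
\ref{the:complementary} and~\ref{the:assembly}.

The original proof of the first part has two main ingredients.  One is an
adjointness between induction and restriction, which rests on Gennadi
Kasparov's theory of almost connected groups (\cite[Theorem~5.8]{Kas88}).  The
other is a version of Brown representability with cardinality bounds.  Meyer
later replaced representability by a phantom tower (\cite{Mey08}); this still
needs enough projective objects, which come from the adjointness.  Christian
Bönicke and Valerio Proietti follow the same route for étale groupoids
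(\cite{BP}).

The second part is deduced in~\cite{MN} from four theorems about $\Ktop$ due to
Jérôme Chabert, Siegfried Echterhoff and Hervé Oyono-Oyono.  These are the
conjecture for compactly induced coefficients and the compatibility with direct
sums (\cite{CE}), the going-down principle (\cite{CEO04}, with another proof in
\cite[Section~7]{MN}), and Shapiro's lemma (\cite{CEO03}).  For discrete
groups, Ulrich Bunke, Alexander Engel and Markus Land obtain the first of these
from a chain of comparisons between assembly maps (\cite{BEL}).

Our proof needs neither the adjointness, nor representability or relative
homological algebra, nor any of the four theorems about $\Ktop$.  It runs as
follows.  The Dirac operators of the manifolds $G/K$, for suitable compact
subgroups~$K$, combine to a single extension $\Comp\into T\prto C_0(M)$ with a
proper $G$-space~$M$.  An invariant rank-one projection in~$\Comp$ has class
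zero in~$T$ after restriction to any compact subgroup.  Let~$J$ be the mapping
cone of $T\to C_0(M)$.  We form infinite tensor powers with respect to this
projection and put
\[
\sP=\ker\bigl(J^{\otimes\infty}\to T^{\otimes\infty}\bigr).
\]
Then $J^{\otimes\infty}$ is equivalent to~$\Bbbk$ and $T^{\otimes\infty}$ lies
in $\CC$, and the inclusion of the ideal~$\sP$ is a Dirac morphism.
Complementarity follows in a few lines from the commutativity of exterior
products.

The algebra~$\sP$ is \emph{proper}.  Whether a Dirac morphism with proper
source always exists is left open at the end of \cite[Section~7]{MN}, and we
have not found an answer in the literature.  Properness is what makes the
second part easy.  For a proper algebra~$B$, the regular representation gives a
right inverse~$\nu_B$ of~$\mu_B$, and $\nu_B$ does not depend on the way in
which~$B$ is proper.  If~$Z$ is a proper $G$-space, then $\sP\otimes C_0(Z)$ is
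proper in two ways, once through each factor.  Comparing the two shows that
every class in $\Ktop_*(G,A)$ comes from $\K_*(G\rcross(\sP\otimes A))$.

Several of our tools have precedents.  Building a localisation from tensor
powers of a cone is familiar in equivariant homotopy theory (see~\cite{MNN}),
and the formal argument in Section~\ref{sec:complementary} is the usual one for
tensor idempotents (see~\cite{BF}).  The closest construction in Kasparov
theory is the Milnor phantom tower of Yuki Arano and Yosuke Kubota for compact
groups (\cite{AK}).  The map~$\nu_B$ is a form of the generalised Green-Julg
map studied by Jean-Louis Tu (\cite{Tu}) and by Kasparov and Georges Skandalis
(\cite[Section~5]{KS}), whose space of measures we also borrow.  Heath Emerson
and Meyer construct concrete Dirac morphisms under finiteness assumptions
(\cite{EM07}), and they treat the assembly map by duality when the universal
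proper space has a Kasparov dual (\cite{EM10}).  Shintaro Nishikawa constructs
a left inverse of~$\mu_A$ from a suitable cycle for $\KK^G(\Bbbk,\Bbbk)$
(\cite{Nis}).  Our contribution is the proper algebra~$\sP$ and its use in the
proof of Theorem~\ref{the:assembly}.

From~\cite{MN} we take only the triangulated structure, without which the
theorem cannot be stated.  The other results that we quote are stated in
Sections \ref{sec:kasparov}, \ref{sec:subgroups} and~\ref{sec:toeplitz}.  The
only index theory among them is Bott periodicity, in its linear form and near a
point of a Riemannian manifold.

\subsection{Conventions}

Groups and spaces are locally compact, Hausdorff and second countable, and
$C^*$-algebras are separable and, except for Clifford algebras, trivially
graded.  Tensor products are minimal, and $\Sigma A=C_0(\R)\otimes A$.  We fix
a $G$-space~$X$.  A \emph{$G\ltimes X$-algebra} is a $G$-$C^*$-algebra~$A$ with
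an equivariant nondegenerate $*$-homomorphism from $C_0(X)$ to its central
multipliers.  Its reduced crossed product by $G\ltimes X$ is $G\rcross A$.  A
\emph{space over~$X$} is a $G$-space with an equivariant map to~$X$, and maps
between such spaces are equivariant and commute with the maps to~$X$.  We
call~$A$ \emph{proper} if its structure comes from a $G\ltimes Y$-algebra
structure for a proper $G$-space~$Y$ over~$X$.  The sign~$\cong$ between
algebras means isomorphism in the relevant Kasparov category.

We use a left Haar measure on~$G$.  The modular function~$\Delta$ satisfies
$\int f(sg)\,ds=\Delta(g)^{-1}\int f(s)\,ds$ and
$\int f(s^{-1})\Delta(s)^{-1}\,ds=\int f(s)\,ds$.

\section{Preliminaries on Kasparov categories and compact subgroups}
\label{sec:prelim}

\subsection{Extensions and functors}
\label{sec:kasparov}

The category $\KK^{G\ltimes X}$ is triangulated, and $C^*$-direct sums are
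countable coproducts in it.  A subcategory is \emph{localising} if it is
triangulated and closed under these.  Call an extension $I\into E\prto Q$
\emph{semisplit} if it has an equivariant, $C_0(X)$-linear, completely positive
contractive section.  It then gives an exact triangle $\Sigma Q\to I\to E\to
Q$, and the inclusion of~$I$ into the mapping cone of $E\to Q$ is invertible.

Restriction, induction and the reduced crossed product are triangulated
functors that preserve direct sums.  So is the exterior product
$\KK^G\times\KK^{G\ltimes X}\to\KK^{G\ltimes X}$ in each variable; it is a
bifunctor (see~\cite{Kas88}).  For a closed subgroup~$H$ we have
\begin{equation}
  \label{eq:projection}
  (\Ind_H^G A)\otimes B\cong\Ind_H^G(A\otimes\Res_G^H B),
\end{equation}
where either factor may carry the structure over~$X$.  A $G\ltimes
G/H$-algebra is induced from its fibre at the base point.

We also use the following description of the morphisms (\cite{Mey00},
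\cite[Théorème~A.2.2]{Laf}).  For any $G$-space~$Y$, each morphism in
$\KK^{G\ltimes Y}$ is a composite of classes of equivariant $C_0(Y)$-linear
$*$-homomorphisms and inverses of such classes.  Hence a transformation between
two functors on $\KK^{G\ltimes Y}$ is natural once it is natural for
$*$-homomorphisms.

\subsection{Compact subgroups and slices}
\label{sec:subgroups}

Let~$G_0$ be the identity component of~$G$.  The totally disconnected group
$G/G_0$ has only countably many compact open subgroups, and each compact
subgroup lies in one of them.  Let $U_i\subseteq G$ be their preimages.  By the
structure theory of almost connected groups (\cite{MZ, Ab74}), $U_i$ has a
compact subgroup~$K_i$ that contains a conjugate of every compact subgroup
of~$U_i$, and $U_i/K_i$ is a homogeneous space of a Lie quotient of~$U_i$.
Thus every compact subgroup of~$G$ is conjugate into some~$K_i$.  Each
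$G/K_i=G\times_{U_i}(U_i/K_i)$ is a manifold with a complete $G$-invariant
Riemannian metric.

Call a $G$-space \emph{small} if it maps equivariantly to $G/H$ for some
compact subgroup~$H$.  Herbert Abels' slice theorem says that a proper
$G$-space is covered by small invariant open subsets (\cite{Ab78}).

\subsection{Inductive limits}

The next lemma is the usual mapping telescope argument (compare \cite{Sch} and
\cite[Section~2.4]{MN}).  We include the proof.

\begin{lemma}
  \label{lem:limit}
  Let $A_1\subseteq A_2\subseteq\dotsb$ be invariant $C^*$-subalgebras with
  dense union in a $G$-$C^*$-algebra~$A$.  Assume that there are equivariant
  completely positive contractive retractions $r_n\colon A\to A_n$.
  \begin{enumerate}[\upshape(1)]
  \item $A$ lies in the localising subcategory of $\KK^G$ generated by
    the~$A_n$.
  \item If all inclusions $A_n\to A_{n+1}$ vanish in $\KK^G$, then $A\cong0$.
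  \item If they are all invertible in $\KK^G$, then so is $A_1\to A$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\bar L$ consist of all $f\in C([0,\infty],A)$ with $f(0)=0$ and
  $f(t)\in A_n$ for $t\le n$.  The maps $f\mapsto f(\min(s,\cdot))$, for
  $s\in[0,\infty]$, contract~$\bar L$.  Evaluation at~$\infty$ gives an
  extension $L\into\bar L\prto A$.  It is semisplit: send~$a$ to the piecewise
  linear path through $0,r_1(a),r_2(a),\dotsc$.  Comparison with the extension
  $\Sigma A\into C_0((0,\infty],A)\prto A$ shows that the inclusion
  $L\to\Sigma A$ is invertible in $\KK^G$.

  Evaluation at the positive integers gives an extension $\bigoplus\Sigma
  A_n\into L\prto\bigoplus A_n$, which tent functions show to be semisplit.
  The tent at~$n$ rises on $[n-1,n]$ and falls on $[n,n+1]$.  So the boundary
  map is $\pm\Sigma(1-S)$, where~$S$ is given by the inclusions $A_n\to
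  A_{n+1}$.  Up to signs, we get an exact triangle
  \[
  \Sigma A\to\bigoplus A_n\xrightarrow{1-S}\bigoplus A_n\to A
  \]
  whose last map consists of the inclusions.  This proves~(1), and also~(2)
  because $S=0$ in that case.  In case~(3), the map induced by $1-S$ on
  $\prod\KK^G_*(A_n,B)$ is surjective, and its kernel projects isomorphically
  onto $\KK^G_*(A_1,B)$.  Hence $\KK^G(A,B)\to\KK^G(A_1,B)$ is bijective for
  all~$B$.
\end{proof}

\section{Complementary subcategories of the Kasparov category}
\label{sec:complementary}

\begin{definition}[\cite{MN}]
  Let $\CI\subseteq\KK^{G\ltimes X}$ consist of the objects isomorphic to
  $\Ind_H^G A$ with~$H$ compact and $A\in\KK^{H\ltimes X}$, and let $\gen{\CI}$
  be the localising subcategory it generates.  Let $\CC$ be the localising
  subcategory of all~$B$ with $\Res_G^H B\cong0$ for every compact~$H$.

  A \emph{weak equivalence} is a morphism whose restrictions to compact
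  subgroups are invertible; equivalently, its cone lies in $\CC$.  A weak
  equivalence $\tilde A\to A$ with $\tilde A\in\gen{\CI}$ is a
  \emph{$\CI$-simplicial approximation} of~$A$.  For $A=C_0(X)$ it is a
  \emph{Dirac morphism} for $G\ltimes X$.
\end{definition}

\begin{proposition}
  \label{pro:Dirac}
  There is an exact triangle
  $\Sigma\sN\to\sP\xrightarrow{\sD}\Bbbk\to\sN$ in $\KK^G$ such that
  $\sN\in\CC$, $\sP\in\gen{\CI}$, and $\sP$ is a $G\ltimes\Omega$-algebra for a
  proper $G$-space~$\Omega$.
\end{proposition}

We construct this triangle in Section~\ref{sec:construction}, which does not
depend on this section or the next.  For $A\in\KK^{G\ltimes X}$, put
$\sD_A=\sD\otimes1_A$.  We get exact triangles
\begin{equation}
  \label{eq:triangle}
  \Sigma\sN\otimes A\to\sP\otimes A\xrightarrow{\sD_A}A\to\sN\otimes A.
\end{equation}
They are natural in~$A$ because the exterior product is a bifunctor.  In
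particular,
\begin{equation}
  \label{eq:natural}
  f\circ\sD_A=\sD_B\circ(1_\sP\otimes f)
  \qquad\text{for }f\in\KK^{G\ltimes X}(A,B).
\end{equation}

\begin{theorem}
  \label{the:complementary}
  The subcategories $\gen{\CI}$ and $\CC$ of $\KK^{G\ltimes X}$ are
  complementary.  More precisely:
  \begin{enumerate}[\upshape(1)]
  \item $\sP\otimes A\in\gen{\CI}$ and $\sN\otimes A\in\CC$ for all~$A$.
  \item $A\in\gen{\CI}$ if and only if $\sD_A$ is invertible, if and only if
    $\KK^{G\ltimes X}(A,B)=0$ for all $B\in\CC$.
  \item $B\in\CC$ if and only if $\sP\otimes B\cong0$, if and only if
    $\KK^{G\ltimes X}(A,B)=0$ for all $A\in\gen{\CI}$.
  \item If~$f$ is a weak equivalence, then $1_\sP\otimes f$ is invertible.
    Every $\CI$-simplicial approximation of~$A$ is isomorphic to~$\sD_A$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By~\eqref{eq:projection}, the tensor product of an object of $\CI$ with any
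  object lies in $\CI$, and its tensor product with an object of $\CC$
  vanishes.  Tensoring is triangulated and preserves direct sums.  Hence the
  tensor product of an object of $\gen{\CI}$ with any object lies in
  $\gen{\CI}$, and it vanishes if the other factor is in $\CC$.  Since
  restriction commutes with tensor products, $\sN\otimes A\in\CC$.  This
  proves~(1) and shows that
  \[
  \sN\otimes A\cong0\quad\text{for }A\in\gen{\CI},\qquad
  \sP\otimes B\cong0\quad\text{for }B\in\CC.
  \]
  The converse implications follow from~(1) and~\eqref{eq:triangle}.  So we
  have the first equivalences in (2) and~(3).

  Let $A\in\gen{\CI}$, $B\in\CC$ and $f\colon A\to B$.
  By~\eqref{eq:natural}, $f\circ\sD_A$ factors through $\sP\otimes B\cong0$.
  As~$\sD_A$ is invertible, $f=0$.

  If~$A$ has no nonzero maps to $\CC$, then $A\to\sN\otimes A$ vanishes, so~$A$
  is a retract of $\sP\otimes A$.  Thus $\sN\otimes A$ is a retract of
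  $\sN\otimes\sP\otimes A\cong0$, and~$\sD_A$ is invertible.  If~$B$ receives
  no nonzero maps from $\gen{\CI}$, then $\sD_B=0$.  So~$B$ is a retract of
  $\sN\otimes B$ and lies in $\CC$.  This completes (2) and~(3).

  The first claim in~(4) is~(3) applied to the cone of~$f$.  If $f\colon\tilde
  A\to A$ is a $\CI$-simplicial approximation, then $\sD_{\tilde A}$ and
  $1_\sP\otimes f$ are invertible, and~\eqref{eq:natural} identifies~$f$
  with~$\sD_A$.
\end{proof}

In particular, $\sD_{C_0(X)}$ is a Dirac morphism for $G\ltimes X$, and it is
the only one up to isomorphism.  Its source $\sP_X=\sP\otimes C_0(X)$ satisfies
$\sP_X\otimes_X A=\sP\otimes A$ and $\sP_X\otimes_X\sP_X\cong\sP_X$.
So~\eqref{eq:triangle} is the tensor product over~$X$ of the Dirac triangle
with~$A$, as in \cite[Theorem~4.7]{MN}.  Since $\sP\otimes A$ is an algebra
over $X\times\Omega$, we also obtain:

\begin{corollary}
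  Every object of $\gen{\CI}$ is isomorphic in $\KK^{G\ltimes X}$ to a proper
  $G\ltimes X$-algebra.
\end{corollary}

\section{Comparison with the classical assembly map}
\label{sec:assembly}

\subsection{The classical definition}

Let $\EG$ be a universal proper $G$-space.  We abbreviate
\[
F(A)=\K_0(G\rcross A),\qquad
\Ft(A)=\Ktop_0(G\ltimes X,A)=\varinjlim_Z\KK^{G\ltimes X}(C_0(Z),A),
\]
where~$Z$ runs through the closed invariant $G$-compact subsets of
$X\times\EG$.  The other degrees are obtained by suspending~$A$.

Any $G$-compact proper space~$Z$ over~$X$ maps to $X\times\EG$, uniquely up to
homotopy.  So each $x\in\KK^{G\ltimes X}(C_0(Z),A)$ has a class
$[Z,x]\in\Ft(A)$.  A map $q\colon Z\to Z'$ between two such spaces is proper,
and
\begin{equation}
  \label{eq:change}
  [Z,x]=[Z',x\circ q^*].
\end{equation}

We denote all actions on algebras by~$\beta$.  Choose a cut-off function
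$c\in C_c(Z)$, that is, $c\ge0$ and $\int\beta_g(c)^2\,dg=1$.  Then
$p_Z(g)=\Delta(g)^{-1/2}c\,\beta_g(c)$ is a projection in $G\rcross C_0(Z)$.
Its class does not depend on~$c$, and therefore $F(q^*)[p_{Z'}]=[p_Z]$.  The
assembly map is the natural transformation
\[
\mu_A\colon\Ft(A)\to F(A),\qquad \mu_A[Z,x]=F(x)[p_Z].
\]

\subsection{Proper coefficients}

If~$B$ is a $G\ltimes Y$-algebra and $W\subseteq Y$ is open and invariant, we
write~$B_W$ for the ideal $C_0(W)\cdot B$.

\begin{lemma}
  \label{lem:proper}
  If~$B$ is proper, then $F(\sD_B)\colon F(\sP\otimes B)\to F(B)$ is bijective.
\end{lemma}

\begin{proof}
  Let~$B$ be a $G\ltimes Y$-algebra with~$Y$ proper, and put
  $C_W=G\rcross(\sN\otimes B_W)$.  By~\eqref{eq:triangle}, it suffices to show
  that $\K_*(C_Y)=0$.  If~$W$ is small, then~$B_W$ is induced from a compact
  subgroup.  So $\sN\otimes B_W\cong0$ in $\KK^G$ and $\K_*(C_W)=0$.

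  The algebra $C_0(G\backslash Y)$ acts centrally on~$C_Y$, and
  $C_W=C_0(G\backslash W)\cdot C_Y$.  Hence $C_{W\cup W'}=C_W+C_{W'}$ and
  $C_{W\cap W'}=C_W\cap C_{W'}$.  Invariant open subsets of small sets are
  small.  The Mayer-Vietoris sequence and induction on~$n$ thus give
  $\K_*(C_W)=0$ for any union~$W$ of~$n$ small invariant open sets.  Countably
  many such sets cover~$Y$, and $\K$-theory is continuous.
\end{proof}

\begin{lemma}
  \label{lem:nu}
  For each proper $G\ltimes X$-algebra~$B$ there is a homomorphism
  $\nu_B\colon F(B)\to\Ft(B)$, depending only on the $G\ltimes X$-algebra~$B$,
  with the following properties.
  \begin{enumerate}[\upshape(1)]
  \item If~$Y$ is any proper $G$-space over~$X$ and
    $f\in\KK^{G\ltimes Y}(B,B')$, then $\Ft(f)\circ\nu_B=\nu_{B'}\circ F(f)$.
  \item $\nu_{C_0(Z)}[p_Z]=[Z,1]$ for every $G$-compact proper space~$Z$
    over~$X$.
  \item $\mu_B\circ\nu_B=1$.
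  \end{enumerate}
\end{lemma}

\begin{proof}
  First let~$B$ be a $G\ltimes Z$-algebra, where~$Z$ is a $G$-compact proper
  space over~$X$.  Put $C=G\rcross B$, with the trivial action of~$G$.  Let~$G$
  act on the Hilbert $B$-module $L^2(G,B)$ by
  $(g\xi)(s)=\beta_g(\xi(g^{-1}s))$, and let $C_0(Z)$ act pointwise.  The
  regular representation of~$C$, given by
  \begin{equation}
    \label{eq:regular}
    (\pi(b)\xi)(s)=\beta_s(b)\xi(s),\qquad
    (\rho_g\xi)(s)=\Delta(g)^{1/2}\xi(sg),
  \end{equation}
  commutes with both actions.  For $h\in C_c(Z)$ and $f\in C_c(G,B)$, the
  element $h\otimes f$ acts by the integral kernel
  \begin{equation}
    \label{eq:kernel}
    (s,t)\mapsto\Delta(s^{-1}t)^{1/2}\,h\,\beta_s\bigl(f(s^{-1}t)\bigr).
  \end{equation}
  If $f=h'f$ for some $h'\in C_c(Z)$, then this kernel has compact support
  because~$Z$ is proper.  Such~$f$ are dense in~$C$.  So we get an equivariant
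  $*$-homomorphism $C_0(Z)\otimes C\to\Comp(L^2(G,B))$ and a class
  $\lambda\in\KK^{G\ltimes X}(C_0(Z)\otimes C,B)$.  For
  $y\in F(B)=\KK(\Bbbk,C)$, define
  \[
  \nu^Z_B(y)=[Z,\lambda\circ(1_{C_0(Z)}\otimes y)].
  \]
  Formula~\eqref{eq:kernel} shows that~$\nu^Z$ commutes with equivariant
  $C_0(Z)$-linear $*$-homomorphisms.  If we view~$B$ as a $G\ltimes Z'$-algebra
  through a map $q\colon Z\to Z'$, then~$\lambda$ is replaced by
  $\lambda\circ(q^*\otimes1)$.  Hence $\nu^{Z'}_B=\nu^Z_B$
  by~\eqref{eq:change}.

  Next let~$B$ be a $G\ltimes Y$-algebra for an arbitrary proper~$Y$ over~$X$.
  By continuity, $F(B)=\varinjlim F(B_W)$, where~$W$ runs through the invariant
  open sets with $G$-compact closure.  Each~$B_W$ is a $G\ltimes\overline
  W$-algebra.  By the two observations above, the maps
  \[
  F(B_W)\xrightarrow{\nu^{\overline W}}\Ft(B_W)\to\Ft(B)
  \]
  are compatible and define a map~$\nu^Y_B$.  Both observations carry over
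  to~$\nu^Y$.  For the first, note that a $C_0(Y)$-linear map sends~$B_W$
  to~$B'_W$.  For the second, given $q\colon Y\to Y'$ and~$W$, choose
  $W'\supseteq q(\overline W)$ and use the $C_0(\overline{W'})$-linear
  inclusion $B_W\to B_{W'}$.

  Two structures on~$B$ over proper spaces $Y_1$ and~$Y_2$ commute, being
  central.  They combine to a structure over the proper space $Y_1\times_X
  Y_2$, which maps to both.  Thus $\nu^{Y_1}_B=\nu^{Y_2}_B$, and~$\nu_B$ is
  well defined.  We know~(1) for $*$-homomorphisms, and the general case
  follows by Section~\ref{sec:kasparov}.

  For~(2), take $B=C_0(Z)$.  The class $\lambda\circ(1\otimes[p_Z])$ is that of
  the bimodule $p_ZL^2(G,B)$.  By~\eqref{eq:kernel}, $p_Z$ has the kernel
  $\beta_s(c)\beta_t(c)$.  So it is the range projection of the equivariant
  $C_0(Z)$-linear isometry $w\colon C_0(Z)\to L^2(G,B)$,
  $(wh)(s)=\beta_s(c)h$.  Hence the bimodule is isomorphic to $C_0(Z)$.

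  For~(3), we may assume that~$B$ is a $G\ltimes Z$-algebra with~$Z$
  $G$-compact, because~$\mu$ is natural.  Since~$G$ acts trivially on~$C$,
  \[
  \mu_B\nu_B(y)=(G\rcross\lambda)\circ([p_Z]\otimes1_C)\circ y.
  \]
  The descent $G\rcross\lambda$ is given by the module
  $L^2(G,B)\otimes_BC=L^2(G,C)$.  Let~$u_g$ be the canonical unitary
  multipliers of~$C$.  The algebra $G\rcross C_0(Z)$ acts through the pointwise
  action of $C_0(Z)$ and the unitaries $\xi\mapsto u_g\xi(g^{-1}\,\cdot)$,
  while~$C$ acts by~\eqref{eq:regular}.  We must show that the $C$-bimodule
  $p_ZL^2(G,C)$ is isomorphic to~$C$.  For $a\in C_c(Z)\cdot C$, put
  \[
  (va)(s)=\Delta(s)^{-1/2}\,c\,u_s\,a.
  \]
  As $\int\Delta(s)^{-1}\beta_{s^{-1}}(c^2)\,ds=1$, this extends to an isometry
  $v\colon C\to L^2(G,C)$.  It satisfies $\pi(b)va=v(ba)$ and $\rho_g
  va=v(u_ga)$, so it is a bimodule map.  Its adjoint is
  $v^*\xi=\int\Delta(t)^{-1/2}u_t^*c\,\xi(t)\,dt$.  Substituting $g=st^{-1}$,
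  we find
  \begin{align*}
    (vv^*\xi)(s)&=\int\Delta(st)^{-1/2}\,c\,u_{st^{-1}}\,c\,\xi(t)\,dt\\
    &=\int\Delta(g)^{-1/2}\,c\,\beta_g(c)\,u_g\,\xi(g^{-1}s)\,dg=(p_Z\xi)(s).
    \qedhere
  \end{align*}
\end{proof}

\subsection{Arbitrary coefficients}

\begin{theorem}
  \label{the:assembly}
  For every $A\in\KK^{G\ltimes X}$ there is a natural isomorphism
  \[
  \kappa_A\colon\K_*\bigl(G\rcross(\sP\otimes A)\bigr)\to\Ktop_*(G\ltimes X,A)
  \]
  such that $\mu_A\circ\kappa_A$ is the map induced by~$\sD_A$.  If $\tilde
  A\to A$ is any $\CI$-simplicial approximation, then both maps in
  \[
  \K_*(G\rcross\tilde A)\xleftarrow{\ \mu_{\tilde A}\ }
  \Ktop_*(G\ltimes X,\tilde A)\longrightarrow\Ktop_*(G\ltimes X,A)
  \]
  are isomorphisms.  The assembly map~$\mu_A$ is invertible if and only if
  $\K_*(G\rcross(\sN\otimes A))=0$.
\end{theorem}

\begin{proof}
  It suffices to work in degree~$0$.  As $\sP\otimes A$ is proper, we may put
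  \[
  \kappa_A=\Ft(\sD_A)\circ\nu_{\sP\otimes A}.
  \]
  Lemma~\ref{lem:nu}(3) gives $\mu_A\kappa_A=F(\sD_A)$.  For any morphism~$x$
  in $\KK^{G\ltimes X}$, the morphism $1_\sP\otimes x$ lives in
  $\KK^{G\ltimes(X\times\Omega)}$.  So~$\kappa$ is natural by
  Lemma~\ref{lem:nu}(1) and~\eqref{eq:natural}.

  Let~$Z$ be a $G$-compact proper space over~$X$.  By Lemma~\ref{lem:proper},
  there is a unique $\theta_Z\in F(\sP\otimes C_0(Z))$ with
  $F(\sD_{C_0(Z)})\theta_Z=[p_Z]$.  We now view $\sP\otimes C_0(Z)$ as an
  algebra over~$Z$ instead of $X\times\Omega$, which does not change~$\nu$.
  Then $\sD_{C_0(Z)}$ is a morphism in $\KK^{G\ltimes Z}$.  Parts (1) and~(2)
  of Lemma~\ref{lem:nu} yield
  \begin{equation}
    \label{eq:key}
    \kappa_{C_0(Z)}(\theta_Z)
    =\nu_{C_0(Z)}\bigl(F(\sD_{C_0(Z)})\theta_Z\bigr)
    =\nu_{C_0(Z)}[p_Z]=[Z,1].
  \end{equation}

  Uniqueness implies $F(1_\sP\otimes q^*)\theta_{Z'}=\theta_Z$ for $q\colon
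  Z\to Z'$.  Hence
  \[
  \sigma_A\colon\Ft(A)\to F(\sP\otimes A),\qquad
  \sigma_A[Z,x]=F(1_\sP\otimes x)\theta_Z,
  \]
  is a well-defined natural transformation.  It satisfies
  $F(\sD_A)\sigma_A=\mu_A$ by~\eqref{eq:natural}.  The naturality of~$\kappa$
  and~\eqref{eq:key} give
  \[
  \kappa_A\sigma_A[Z,x]=\Ft(x)\,\kappa_{C_0(Z)}(\theta_Z)=\Ft(x)[Z,1]=[Z,x].
  \]
  So~$\kappa_A$ is surjective.  By Theorem~\ref{the:complementary}, both
  $\sD_{\sP\otimes A}$ and $1_\sP\otimes\sD_A$ are invertible.  The naturality
  of~$\sigma$ and Lemma~\ref{lem:nu}(3) now show that
  \begin{align*}
    \sigma_A\kappa_A
    &=F(1_\sP\otimes\sD_A)\,\sigma_{\sP\otimes A}\,\nu_{\sP\otimes A}\\
    &=F(1_\sP\otimes\sD_A)\,F(\sD_{\sP\otimes A})^{-1}\,
      \mu_{\sP\otimes A}\,\nu_{\sP\otimes A}
    =F(1_\sP\otimes\sD_A)\,F(\sD_{\sP\otimes A})^{-1}
  \end{align*}
  is invertible.  So~$\kappa_A$ is injective.

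  If $f\colon\tilde A\to A$ is a $\CI$-simplicial approximation, then
  $\sD_{\tilde A}$ and $1_\sP\otimes f$ are invertible.  The
  isomorphism~$\kappa$ identifies the maps they induce on~$F$ with $\mu_{\tilde
  A}$ and $\Ft(f)$.  The last assertion follows from the long exact sequence
  of~\eqref{eq:triangle}.
\end{proof}

The four results about $\Ktop$ used in~\cite{MN} are now consequences.  By
Lemma~\ref{lem:proper}, $\mu_A$ is invertible for all proper~$A$, which is the
theorem of~\cite{CEM} and covers compactly induced coefficients.  The functor
$A\mapsto\K_*(G\rcross(\sP\otimes A))$ preserves direct sums, inverts weak
equivalences, and does not involve~$X$.

\section{Toeplitz extensions and the Dirac morphism}
\label{sec:construction}

It remains to prove Proposition~\ref{pro:Dirac}.  The space~$X$ plays no role
here.

\subsection{A Toeplitz extension}
\label{sec:toeplitz}

Let~$G$ act isometrically on a complete Riemannian manifold~$Y$, and let
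$C_\tau(Y)$ be the graded algebra of $C_0$-sections of its Clifford bundle.
The de~Rham operator defines Kasparov's Dirac class
$d_Y\in\KK^G(C_\tau(Y),\Bbbk)$.  The Bott elements of small balls around the
points of~$Y$ define a class in $\RKK^G(Y;\Bbbk,C_\tau(Y))$ whose product
with~$d_Y$ is~$1$ (\cite[4.2 and Theorem~4.8]{Kas88}).  We only need this at
one point: \emph{if a compact subgroup~$K$ fixes a point of~$Y$, then
$\Res_G^Kd_Y$ has a right inverse.}

We also use equivariant Bott periodicity (\cite{Kas80}).  For a
finite-dimensional orthogonal representation~$V$ of a compact group~$K$, it
gives $C_0(V)\otimes\Cl(V)\cong\Bbbk$ in $\KK^K$.  It also gives
$C_0(V^8)\cong\Bbbk$, since~$V^8$ is a spin representation of dimension
divisible by~$8$.  Hence $\Cl(V)\cong C_0(V^7)\cong\Sigma C_0(V^7\oplus\R^7)$.

\begin{lemma}
  \label{lem:toeplitz}
  There are a proper $G$-space~$M$, a $G$-Hilbert space~$\Hils$, a semisplit
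  extension
  \[
  \Comp(\Hils)\into T\overset{\chi}{\prto}C_0(M)
  \]
  and a projection $e\in\Comp(\Hils)$ onto a line of invariant vectors with the
  following properties.  The space~$M$ is a countable disjoint union of small
  $G$-spaces, and the class of $e\colon\Bbbk\to T$ vanishes in
  $\KK^H(\Bbbk,T)$ for every compact subgroup~$H$.
\end{lemma}

\begin{proof}
  Take the subgroups~$K_i$ of Section~\ref{sec:subgroups}, let~$V_i$ be the
  tangent space of $G/K_i$ at the base point, and put
  \[
  M_i=G\times_{K_i}(V_i^7\oplus\R^7),\qquad M=\bigsqcup_i M_i.
  \]
  Then $C_\tau(G/K_i)=\Ind_{K_i}^G\Cl(V_i)\cong\Sigma C_0(M_i)$.  So the Dirac
  classes of the manifolds $G/K_i$ combine to a class
  $\epsilon\in\KK^G(\Sigma C_0(M),\Bbbk)$.  Every compact subgroup~$H$ fixes a
  point in some $G/K_i$, so $\Res_G^H\epsilon$ has a right inverse.

  Represent~$\epsilon$ by an odd Fredholm module $(\Hils,\phi,R)$ over
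  $C_0(M)$, with~$\phi$ nondegenerate and~$R$ a self-adjoint contraction.  As
  $M$ is proper, it has a cut-off function~$c$, whose support meets each
  $G$-compact set in a compact set.  The operator
  $\int\beta_g(\phi(c)R\phi(c))\,dg$ is a locally compact perturbation of~$R$,
  so we may assume that~$R$ is $G$-invariant.  Add to~$\Hils$ a line with
  trivial $G$-action on which $\phi$ and~$R$ vanish, and let~$e$ be the
  projection onto it.

  Put $b=(1+R)/2$, and let~$T$ be the Toeplitz algebra
  \[
  T=\{(b\phi(f)+k,f)\mid f\in C_0(M),\ k\in\Comp(\Hils)\}
  \subseteq\mathbb{B}(\Hils)\oplus C_0(M).
  \]
  The map $f\mapsto(b^{1/2}\phi(f)b^{1/2},f)$ is an equivariant completely
  positive contractive section.  By the usual correspondence between odd cycles
  and extensions (\cite{Kas80, Tho}), the boundary map $\Sigma
  C_0(M)\to\Comp(\Hils)$ is $\pm e\circ\epsilon$; here
  $e\colon\Bbbk\to\Comp(\Hils)$ is inverse to the Morita equivalence.  The
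  composite of the boundary map with $\Comp(\Hils)\to T$ is zero.  Restricting
  to~$H$ and cancelling~$\epsilon$ proves the claim.
\end{proof}

\subsection{Infinite tensor powers}

\begin{proof}[Proof of Proposition~\ref{pro:Dirac}]
  Consider the mapping cone of~$\chi$ and its ideal
  \begin{align*}
    J&=\{(a,f)\in T\oplus C_0([0,1)\times M)\mid f(0,\cdot)=\chi(a)\},\\
    I&=C_0((0,1)\times M).
  \end{align*}
  All these algebras are nuclear.  Let~$t$ be the coordinate on $[0,1)$.  The
  extension $I\into J\prto T$ is semisplit, with section
  $s(a)=(a,(1-t)\chi(a))$.  We write~$e$ also for $s(e)=(e,0)\in J$.  The map
  $e\colon\Bbbk\to J$ is invertible in $\KK^G$, being the composite of the
  equivalences $\Bbbk\to\Comp(\Hils)\to J$.

  Form the inductive limits
  \[
  J_\infty=\varinjlim J^{\otimes n},\qquad \sN=\varinjlim T^{\otimes n}
  \]
  along the embeddings $x\mapsto x\otimes e$.  Let~$\sP$ be the kernel of the
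  quotient map $J_\infty\to\sN$.  It is the closed union of the kernels~$P_n$
  of $J^{\otimes n}\to T^{\otimes n}$.  The maps $s^{\otimes n}$ are compatible
  with the embeddings, so the extension $\sP\into J_\infty\prto\sN$ is
  semisplit.

  The formula $eae=\omega(a)e$ defines an invariant state~$\omega$ on~$T$, and
  hence on~$J$, with $\omega(e)=1$.  Applying~$\omega$ to all factors after the
  first~$n$ gives retractions $J_\infty\to J^{\otimes n}$ and $\sN\to
  T^{\otimes n}$.  They commute with the quotient maps and so restrict to
  retractions $\sP\to P_n$.  Thus Lemma~\ref{lem:limit} applies to all three
  limits.

  Each map $J^{\otimes n}\to J^{\otimes(n+1)}$ is invertible in $\KK^G$.  Hence
  so is $\Bbbk\to J\to J_\infty$, and our extension gives an exact triangle
  $\Sigma\sN\to\sP\xrightarrow{\sD}\Bbbk\to\sN$.  Each map $T^{\otimes n}\to
  T^{\otimes(n+1)}$ vanishes in $\KK^H$ for compact~$H$ by
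  Lemma~\ref{lem:toeplitz}.  So $\sN\in\CC$ by Lemma~\ref{lem:limit}(2) for the
  group~$H$.

  We have $P_1=I$, and there are extensions
  \begin{equation}
    \label{eq:filtration}
    P_n\otimes J\into P_{n+1}\prto T^{\otimes n}\otimes I,
  \end{equation}
  with sections $s^{\otimes n}\otimes\mathrm{id}$.  The algebras~$I$ and
  $T^{\otimes n}\otimes I$ are countable direct sums of compactly induced
  algebras, and $P_n\otimes J\cong P_n$.  By induction, $P_n\in\gen{\CI}$ for
  all~$n$.  Therefore $\sP\in\gen{\CI}$ by Lemma~\ref{lem:limit}(1).

  Finally, we show that~$\sP$ is proper.  Following~\cite{KS}, let~$\Omega$ be
  the space of positive measures on~$M$ with total mass in $(1/2,1]$, with the
  weak topology from $C_0(M)$.  It is an open invariant subset of the compact
  metrisable $G$-space of positive measures of mass at most~$1$.  Given a
  compact subset of~$\Omega$, there is a compact $L\subseteq M$ to which all
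  its members give mass greater than~$1/2$.  If~$g$ moves one member to
  another, then $gL\cap L\neq\emptyset$.  So~$\Omega$ is proper because~$M$ is.

  A function $h\in C_b(M)$ defines a central multiplier~$z(h)$ of~$J$ by
  $z(h)(a,f)=(0,thf)$.  Note that $z(1)J$ is dense in~$I$.  Let $z_i(h)$ be the
  central multiplier of~$J_\infty$ that acts by~$z(h)$ on the $i$th factor, and
  put
  \[
  \zeta(h)=\sum_{i=1}^\infty2^{-i}z_i(h).
  \]
  By the Dauns-Hofmann theorem, $\zeta(h)$ is a bounded continuous function on
  $\Prim\sP$.  The map~$\zeta$ is positive, linear and equivariant.  (In the
  real case we use the complexification of~$\sP$; the construction commutes
  with conjugation.)

  By~\eqref{eq:filtration} and induction, $P_n$ is the sum of the ideals
  $J^{\otimes(i-1)}\otimes I\otimes J^{\otimes(n-i)}$ for $1\le i\le n$.  These
  are the closures of $z_i(1)J^{\otimes n}$.  So an irreducible representation
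  of~$J_\infty$ that kills all $z_i(1)$ kills~$\sP$.  Hence $\zeta(1)>0$ at
  every point of $\Prim\sP$.  Moreover, if~$(h_k)$ is an approximate unit of
  $C_0(M)$, then $z(h_k)\to z(1)$ strictly.  Thus $\zeta(h_k)\to\zeta(1)$
  strictly, and therefore pointwise.  It follows that
  \[
  m_{\mathfrak p}(h)=\frac{\zeta(h)(\mathfrak p)}{\zeta(1)(\mathfrak p)},
  \qquad h\in C_0(M),
  \]
  is a probability measure on~$M$ for each $\mathfrak p\in\Prim\sP$.  The map
  $\Prim\sP\to\Omega$, $\mathfrak p\mapsto m_{\mathfrak p}$, is continuous and
  equivariant.  Such a map is the same as a $G\ltimes\Omega$-algebra structure
  on~$\sP$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab74} H. Abels, \emph{Parallelizability of proper actions, global
  $K$-slices and maximal compact subgroups}, Math. Ann. \textbf{212} (1974),
  1--19.

\bibitem{Ab78} H. Abels, \emph{A universal proper $G$-space}, Math. Z.
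  \textbf{159} (1978), 143--158.

\bibitem{AK} Y. Arano and Y. Kubota, \emph{A categorical perspective on the
  Atiyah-Segal completion theorem in KK-theory}, J. Noncommut. Geom.
  \textbf{12} (2018), 779--821.

\bibitem{BF} P. Balmer and G. Favi, \emph{Generalized tensor idempotents and
  the telescope conjecture}, Proc. Lond. Math. Soc. \textbf{102} (2011),
  1161--1185.

\bibitem{BCH} P. Baum, A. Connes and N. Higson, \emph{Classifying space for
  proper actions and K-theory of group $C^*$-algebras}, Contemp. Math.
  \textbf{167} (1994), 240--291.

\bibitem{BP} C. Bönicke and V. Proietti, \emph{Categorical approach to the
  Baum-Connes conjecture for étale groupoids}, arXiv:2202.08067.

\bibitem{BEL} U. Bunke, A. Engel and M. Land, \emph{Paschke duality and
  assembly maps}, arXiv:2107.02843.

\bibitem{CE} J. Chabert and S. Echterhoff, \emph{Permanence properties of the
  Baum-Connes conjecture}, Doc. Math. \textbf{6} (2001), 127--183.

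\bibitem{CEM} J. Chabert, S. Echterhoff and R. Meyer, \emph{Deux remarques sur
  l'application de Baum-Connes}, C. R. Acad. Sci. Paris Sér. I \textbf{332}
  (2001), 607--610.

\bibitem{CEO03} J. Chabert, S. Echterhoff and H. Oyono-Oyono, \emph{Shapiro's
  lemma for topological K-theory of groups}, Comment. Math. Helv. \textbf{78}
  (2003), 203--225.

\bibitem{CEO04} J. Chabert, S. Echterhoff and H. Oyono-Oyono, \emph{Going-down
  functors, the Künneth formula, and the Baum-Connes conjecture}, Geom. Funct.
  Anal. \textbf{14} (2004), 491--528.

\bibitem{EM07} H. Emerson and R. Meyer, \emph{A descent principle for the Dirac
  dual Dirac method}, Topology \textbf{46} (2007), 185--209.

\bibitem{EM10} H. Emerson and R. Meyer, \emph{Dualities in equivariant Kasparov
  theory}, New York J. Math. \textbf{16} (2010), 245--313.

\bibitem{Kas80} G. G. Kasparov, \emph{The operator K-functor and extensions of
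  $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 571--636.

\bibitem{Kas88} G. G. Kasparov, \emph{Equivariant KK-theory and the Novikov
  conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{KS} G. Kasparov and G. Skandalis, \emph{Groups acting properly on
  ``bolic'' spaces and the Novikov conjecture}, Ann. of Math. \textbf{158}
  (2003), 165--206.

\bibitem{Laf} V. Lafforgue, \emph{K-théorie bivariante pour les algèbres de
  Banach, groupoïdes et conjecture de Baum-Connes}, with an appendix by
  H. Oyono-Oyono, J. Inst. Math. Jussieu \textbf{6} (2007), 415--451.

\bibitem{MNN} A. Mathew, N. Naumann and J. Noel, \emph{Nilpotence and descent
  in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017),
  994--1084.

\bibitem{Mey00} R. Meyer, \emph{Equivariant Kasparov theory and generalized
  homomorphisms}, K-Theory \textbf{21} (2000), 201--228.

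\bibitem{Mey08} R. Meyer, \emph{Homological algebra in bivariant K-theory and
  other triangulated categories. II}, Tbil. Math. J. \textbf{1} (2008),
  165--210.

\bibitem{MN} R. Meyer and R. Nest, \emph{The Baum-Connes conjecture via
  localisation of categories}, Topology \textbf{45} (2006), 209--259;
  arXiv:math/0312292.

\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation
  groups}, Interscience, New York, 1955.

\bibitem{Nis} S. Nishikawa, \emph{Direct splitting method for the Baum-Connes
  conjecture}, arXiv:1808.08298.

\bibitem{Sch} C. Schochet, \emph{Topological methods for $C^*$-algebras. III.
  Axiomatic homology}, Pacific J. Math. \textbf{114} (1984), 399--445.

\bibitem{Tho} K. Thomsen, \emph{Equivariant KK-theory and $C^*$-extensions},
  K-Theory \textbf{19} (2000), 219--249.

\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Novikov pour les feuilletages
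  hyperboliques}, K-Theory \textbf{16} (1999), 129--184.

\end{thebibliography}

\end{document}
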